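\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\bbT{\mathbb{T}}
\newcommand\g{\mathfrak{g}}
\newcommand\h{\mathfrak{h}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fk{\mathfrak{k}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\cT{\mathcal{T}}
\newcommand\bU{\mathbf{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Coind}{Coind}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

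\begin{document}

\title[Simple modules over $W(\infty)$]{An elementary classification of the
simple tensor modules over the Lie superalgebra $W(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calixto and Hoyt introduced a category $\bbT_W$ of modules over the direct
limit $W(\infty)$ of the Cartan type Lie superalgebras $W(n)$. They proved that
its simple objects are highest weight modules indexed by pairs of partitions,
and realized them by tensor fields.

We give a short, self-contained proof of this theorem. It uses neither the
structure theory of tensor modules over $\fsl(\infty)$ nor any result on
$W(n)$-modules. A highest weight vector is found by choosing a weight of maximal
length, and the simplicity of a module of tensor fields is proved by applying
two vector fields to one vector. We also recover the injective modules
constructed by Calixto and Hoyt.
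\end{abstract}

\maketitle

\section*{Introduction}

Direct limits of classical Lie algebras have a representation theory that is
far from semisimple, and yet can be described explicitly \cite{PH22}. A basic
example is the category of tensor modules over $\fsl(\infty)$. Penkov and
Styrkas described its simple objects $V_{\lambda,\mu}$, which are indexed by
pairs of partitions \cite{PSt11}. Dan-Cohen, Penkov and Serganova characterized
tensor modules by finite length, integrability and a large annihilator condition
\cite{DPS16}.

Among the simple Lie superalgebras of \cite{Kac77}, the first series of Cartan
type consists of the superalgebras $W(n)$ of vector fields in $n$ odd variables.
Their finite-dimensional simple modules were described in terms of tensor fields
by Bernstein and Leites \cite{BL81,BL83}, and their induced modules were studied
by Serganova \cite{S05}. Calixto and Hoyt \cite{CH22} passed to the limit
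$W(\infty)$ and defined categories $\bbT_W\subset\bbT_W^{\leq}$ by integrability
and large annihilator conditions. Their main result is that the two categories
have the same simple objects, namely the simple quotients $L^-_{\lambda,\mu}$ of
the modules induced from the $V_{\lambda,\mu}$. Moreover, $L^-_{\lambda,\mu}$
embeds in the module of tensor fields $\cT(V_{\lambda,\mu})$, and is equal to it
unless $V_{\lambda,\mu}$ is a symmetric power of the natural module
\cite[Theorems~5.9 and~6.6, Corollaries~5.10 and~5.13]{CH22}.

The proof in \cite{CH22} draws on two theories. For the classification, the
results of \cite{DPS16} and a finite length theorem from \cite{PS19} are
transferred from $\fsl(\infty)$ to $\fgl(\infty)$. For the realization, tensor
fields in $n$ variables are identified with duals of induced $W(n)$-modules, and
Serganova's typicality criterion \cite[Theorems~5.3 and~6.3]{S05} is applied for
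all large $n$.

In this paper we prove the whole result (Theorem~\ref{thm:main}) from the PBW
Theorem and textbook facts about $\fsl(2)$ and $\fgl(n)$. Two observations
replace the theories above. First, a cyclic integrable $\fgl(\infty)$-module
with large annihilators has weights of bounded length, and a suitable longest
weight is a highest weight (Proposition~\ref{prop:singular}). Second, if $v$ is
the highest weight vector of $V_{\lambda,\mu}$, of weight $\chi$, then in
$\cT(V_{\lambda,\mu})$ we have
\[
(\xi_1\cdots\xi_n\partial_1)\cdot(\xi_1\xi_b\partial_b)\cdot(1\otimes v)
=(\chi_1+1)\,\chi_b\ \xi_1\cdots\xi_n\otimes v\qquad(b\neq1).
\]
The cases $b=2,3$ give the simplicity criterion
(Proposition~\ref{prop:simple}). We also construct $L^-_{\lambda,\mu}$ directly
inside $\cT(V_{\lambda,\mu})$, so that its membership in $\bbT_W$ needs no
separate argument. Section~\ref{sec:inj}, which is not needed for the
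classification, treats the injective modules of \cite{CH22}.

Several ideas come from earlier work. Lemma~\ref{lem:inv} and the functor
$\Gamma$ are taken from \cite{CH22}. Lemma~\ref{lem:weights} follows the proof
of \cite[Theorem~3.4]{DPS16}. The nilpotency step in
Proposition~\ref{prop:singular} simplifies a step in the proof of
\cite[Theorem~4.2]{DPS16}: we treat one matrix row at a time, which avoids the
structure of general tensor modules. Testing simplicity on a top exterior power
is familiar from Kac modules \cite{Kac78}, and quadratic elements of the
enveloping algebra are used to study tensor modules over Witt algebras in
\cite{LLZ18}. The simplicity criterion itself is classical in finite rank (see
Remark~\ref{rem:finite}).

\section{The Lie algebra $\fgl(\infty)$}\label{sec:gl}

\subsection*{Notation}
We work over $\C$, and indices run over the positive integers. The enveloping
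algebra of $\mathfrak a$ is $\bU(\mathfrak a)$, and $\bar f$ is the parity of a
homogeneous element $f$. Homomorphisms of supermodules are even, and simple
supermodules are classified up to a change of parity. Partitions are extended by
zeros.

\subsection{Highest weight modules}
The Lie algebra $\fgl(\infty)=\bigcup_n\fgl(n)$ has the basis of matrix units
$E_{ij}$. It acts on $V=\Span\{\xi_i\}$ and $V_*=\Span\{\partial_i\}$ by
$E_{ij}\xi_k=\delta_{jk}\xi_i$ and $E_{ij}\partial_k=-\delta_{ik}\partial_j$.
Weights are taken with respect to $\h=\Span\{E_{ii}\}$ and are written
$\nu=\sum\nu_i\varepsilon_i$, where $\nu_i=\nu(E_{ii})$.

A module is \emph{integrable} if each element of $\fgl(\infty)$ acts locally
finitely. It satisfies the \emph{large annihilator condition} (l.a.c.) if each
vector is killed by $\Span\{E_{ij}\mid i,j>n\}$ for some $n$. Both properties
pass to sums, subquotients and tensor products.

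Order the indices by
\[
1\prec3\prec5\prec\cdots\prec6\prec4\prec2,
\]
and let $\fb^0=\h\oplus\Span\{E_{ab}\mid a\prec b\}$. A nonzero weight vector is
\emph{singular} if it is killed by all $E_{ab}$ with $a\prec b$. For partitions
$\lambda,\mu$, let $V_{\lambda,\mu}$ be the simple $\fb^0$-highest weight module
with highest weight
\[
\chi(\lambda,\mu):=\sum_i\lambda_i\varepsilon_{2i-1}-\sum_i\mu_i\varepsilon_{2i}.
\]
These modules are pairwise non-isomorphic. The vectors
$\xi_1\wedge\xi_3\wedge\cdots\wedge\xi_{2k-1}$ and
$\partial_2\wedge\partial_4\wedge\cdots\wedge\partial_{2k}$ are singular. Their
tensor product, with one factor for each column of $\lambda$ and of $\mu$, is a
singular vector of weight $\chi(\lambda,\mu)$ in
$V^{\otimes|\lambda|}\otimes V_*^{\otimes|\mu|}$. Thus $V_{\lambda,\mu}$ is a
subquotient of this module, so it is integrable and satisfies the l.a.c. Our
notation agrees with that of \cite{CH22}.

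\subsection{Existence of singular vectors}

\begin{lem}\label{lem:weights}
Let $M$ be an integrable $\fgl(\infty)$-module satisfying the l.a.c. Then each
$\fgl(n)$ acts locally finitely, each $E_{ij}$ with $i\neq j$ acts locally
nilpotently, and $M$ is a weight module. Its weights are finitely supported
integer sequences, and the set of weights is stable under finitary permutations
of the indices.
\end{lem}

\begin{proof}
For a basis $x_1,\dots,x_s$ of $\fgl(n)$ we have
$\bU(\fgl(n))m=\C[x_1]\cdots\C[x_s]m$, which is finite dimensional. By
$\fsl(2)$-theory, for $i\neq j$ the operator $E_{ij}$ is locally nilpotent and
$E_{ii}-E_{jj}$ is diagonalizable with integer eigenvalues. By the l.a.c., $M$
is the union of the $\h$-stable subspaces
$\{m\mid E_{jj}m=0\text{ for all }j>n\}$. On such a subspace $E_{ii}$ acts as
$E_{ii}-E_{n+1,n+1}$, so the subspace is spanned by weight vectors with weights
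in $\Z\varepsilon_1+\dots+\Z\varepsilon_n$. Stability under transpositions
follows again from $\fsl(2)$-theory.
\end{proof}

\begin{prop}\label{prop:singular}
A nonzero integrable $\fgl(\infty)$-module satisfying the l.a.c.\ contains a
singular vector of weight $\chi(\lambda,\mu)$ for some partitions $\lambda,\mu$.
In particular, the simple modules of this kind are exactly the
$V_{\lambda,\mu}$.
\end{prop}

\begin{proof}
Take a weight vector $m\neq0$, and $n\geq1$ such that
$\fk:=\Span\{E_{ij}\mid i,j>n\}$ kills $m$. The space $F:=\bU(\fgl(n))m$ is
finite dimensional and killed by $\fk$. We first bound the weights of
$X:=\bU(\fgl(\infty))m$. Write
\[
\fgl(\infty)=\fu^-\oplus\fgl(n)\oplus\fk\oplus\fu^+,
\]
where the abelian subalgebras $\fu^+$ and $\fu^-$ are spanned by the $E_{ij}$
and the $E_{ji}$, respectively, with $i\leq n<j$.

Choose $r\geq1$ such that $E_{i,n+1}^rF=E_{n+1,i}^rF=0$ for all $i\leq n$. The
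row $R_i:=\Span\{E_{ij}\mid j>n\}$ is the conatural $\fk$-module, so its
symmetric power $S^r(R_i)\subset\bU(\fu^+)$ is simple under the adjoint action
of $\fk$. The elements of $S^r(R_i)$ that kill $F$ form a $\fk$-submodule
containing $E_{i,n+1}^r$. Hence $S^r(R_i)F=0$. A monomial in $\fu^+$ of degree
at least $d:=nr$ has $r$ factors from one row, so $S^p(\fu^+)F=0$ for $p\geq d$.
Using columns, we get in the same way $S^q(\fu^-)F=0$ for $q\geq d$. The PBW
Theorem now gives
\[
X=\sum_{p<d,\ q\geq0}S^q(\fu^-)S^p(\fu^+)F
 =\sum_{q<d,\ p\geq0}S^p(\fu^+)S^q(\fu^-)F.
\]
The element $z=E_{11}+\dots+E_{nn}$ acts on $F$ by a scalar $c$, and on the
$(p,q)$ term of either sum by $c+p-q$. By the second sum, all eigenvalues of $z$
on $X$ exceed $c-d$. So the nonzero terms of the first sum have $q<p+d<2d$.
Thus every weight of $X$ is a weight of $F$ plus fewer than $3d$ roots, and the
integer $\|\nu\|^2:=\sum\nu_i^2$ is bounded on the weights $\nu$ of $X$.

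Let $\chi$ be a weight of $X$ with $\|\chi\|^2$ maximal. After permuting
indices, we may assume that $\chi=\chi(\lambda,\mu)$ for some $\lambda,\mu$. If
$a\prec b$, then $\chi_a\geq\chi_b$, and so
\[
\|\chi+\varepsilon_a-\varepsilon_b\|^2=\|\chi\|^2+2(\chi_a-\chi_b)+2>\|\chi\|^2.
\]
Hence $E_{ab}$ kills all vectors of weight $\chi$ in $X$.
\end{proof}

\section{The Lie superalgebra $W(\infty)$ and its categories of modules}

Let $\Lambda=\Lambda(V)$ be the Grassmann algebra on the $\xi_i$, and view
$\partial_j$ as the odd derivation with $\partial_j(\xi_i)=\delta_{ij}$. The
derivations $f\partial_j$, $f\in\Lambda$, span the Lie superalgebra
$\g:=W(\infty)$. It is graded by $\g^k=\Lambda^{k+1}(V)\otimes V_*$, $k\geq-1$,
and we identify $\g^0$ with $\fgl(\infty)$ by $\xi_i\partial_j=E_{ij}$. Put
$\g^{\leq}=\g^{-1}\oplus\g^0$ and $\g^>=\bigoplus_{k>0}\g^k$. Let $\ft_n$ be the
span of the $f\partial_j$ with $j\geq n$ and $f$ a monomial, possibly $1$, in
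$\xi_n,\xi_{n+1},\dots$

\begin{defin}[{\cite[Definition~3.4]{CH22}}]\label{def:TW}
A $\g$-module $M$ belongs to the full subcategory $\bbT_W$ (respectively,
$\bbT_W^{\leq}$) if
\begin{enumerate}[(1)]
\item $M$ admits a $\Z$-grading compatible with the grading of $\g$ and with
parity;
\item $M$ is integrable over $\g^0$;
\item each vector of $M$ is killed by $\ft_n$ (respectively, by
$\ft_n\cap\g^{\leq}$) for some $n$.
\end{enumerate}
\end{defin}

\begin{rem}\label{rem:grading}
Condition (1) follows from the other two. Indeed, Lemma~\ref{lem:weights}
applies to the even and odd parts of $M$. Give a homogeneous vector of weight
$\nu$ the degree $\sum\nu_i$ or $1+\sum\nu_i$, whichever matches its parity.
This is a grading as in (1), because $\g^k$ shifts both $\sum\nu_i$ and the
parity by $k$. Hence both categories are closed under sums and subquotients, and
their simple objects are simple $\g$-modules.
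\end{rem}

The next lemma, with its proof, is the first part of
\cite[Proposition~5.6]{CH22}.

\begin{lem}\label{lem:inv}
If $0\neq M\in\bbT_W^{\leq}$, then the $\g^0$-module
$M^{\g^{-1}}:=\{m\in M\mid\g^{-1}m=0\}$ is nonzero.
\end{lem}

\begin{proof}
Let $m\neq0$ be killed by all $\partial_j$ with $j\geq n$. The $\partial_i$
anticommute and have square zero, so $\partial_{i_1}\cdots\partial_{i_k}m=0$
whenever $k\geq n$. A nonzero vector of this form with $k\geq0$ maximal lies in
$M^{\g^{-1}}$.
\end{proof}

Let $\fb^{\min}=\fb^0\oplus\g^{-1}$. A \emph{$\fb^{\min}$-highest weight vector}
is an even singular vector killed by $\g^{-1}$. The module
$\bU(\g)\otimes_{\bU(\fb^{\min})}\C_\chi$ is generated by its $\chi$-weight
space. This space is one dimensional, since $\g^>$ raises $\sum\nu_i$ and a
nonempty sum of negative roots of $\g^0$ is nonzero. So the module has a unique
maximal submodule, and \emph{there is exactly one simple $\g$-module with a
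$\fb^{\min}$-highest weight vector of weight $\chi$}.

For $\chi=\chi(\lambda,\mu)$ we call this module $L^-_{\lambda,\mu}$. It is the
unique simple quotient of
\[
K^-(V_{\lambda,\mu}):=\bU(\g)\otimes_{\bU(\g^{\leq})}V_{\lambda,\mu},
\qquad\text{where }\g^{-1}V_{\lambda,\mu}=0,
\]
because $K^-(V_{\lambda,\mu})$ is generated by such a vector. This is how
$L^-_{\lambda,\mu}$ is defined in \cite{CH22}.

\section{Modules of tensor fields}

For homogeneous $f\in\Lambda$, let $f_i:=(-1)^{\bar f+1}\partial_i(f)$ be the
right derivative. If $f$ is a monomial, then $f=f_i\xi_i$ when $\xi_i$ occurs in
$f$, and $f_i=0$ otherwise. Let $X$ be a $\g^0$-module, regarded as purely even.
The \emph{module of tensor fields} is $\cT(X):=\Lambda\otimes X$, with the
action
\begin{equation}\label{eq:action}
f\partial_j\cdot(h\otimes x)
=f\partial_j(h)\otimes x+\sum_if_ih\otimes E_{ij}x.
\end{equation}
In particular, $\partial_j$ acts on the first factor only, and $\g^0$ acts as on
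a tensor product.

This construction is classical \cite{BL81}, but we check that it defines a
module. The semidirect sum $\g\ltimes(\Lambda\otimes\g^0)$ acts naturally on
$\Lambda\otimes X$, and \eqref{eq:action} is the action of
$\pi(f\partial_j):=f\partial_j+\sum_if_i\otimes E_{ij}$. For $X=V_*$ it is the
adjoint action of $\g$, namely
\[
[f\partial_j,h\partial_k]=f\partial_j(h)\partial_k-f_kh\,\partial_j.
\]
So for $D,D'\in\g$, the element $[\pi D,\pi D']-\pi[D,D']$ of
$\Lambda\otimes\g^0$ acts as zero on $\Lambda\otimes V_*$. It is therefore zero,
and $\pi$ is a homomorphism. (The sign in \eqref{eq:action} differs from the one
printed in \cite[Section~6]{CH22}. It is the sign that makes $\cT(V_*)$ the
adjoint module, as in \cite[Example~6.2]{CH22}.)

In the rest of this section, $X=V_{\lambda,\mu}$ and $v\in X$ is a singular
vector of weight $\chi=\chi(\lambda,\mu)$.

\begin{prop}\label{prop:socle}
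The module $\cT(X)$ lies in $\bbT_W$. It has a unique simple submodule $L$,
which is generated by $1\otimes v$. Moreover, $L\cong L^-_{\lambda,\mu}$ and
$L^{\g^{-1}}=1\otimes X$.
\end{prop}

\begin{proof}
Both $\Lambda$ and $X$ are integrable over $\g^0$, hence so is $\cT(X)$. If $h$
involves only $\xi_1,\dots,\xi_{n-1}$ and $E_{ij}x=0$ for all $i,j\geq n$, then
$\ft_n$ kills $h\otimes x$ by \eqref{eq:action}. Thus $\cT(X)\in\bbT_W$.

Only the constants in $\Lambda$ are killed by all $\partial_j$, so
$\cT(X)^{\g^{-1}}=1\otimes X$. This is a simple $\g^0$-module, so by
Lemma~\ref{lem:inv} it lies in every nonzero submodule of $\cT(X)$. Hence
$L:=\bU(\g)(1\otimes v)$ is the unique simple submodule, and
$L^{\g^{-1}}=1\otimes X$. Since $1\otimes v$ is a $\fb^{\min}$-highest weight
vector of weight $\chi$, we have $L\cong L^-_{\lambda,\mu}$.
\end{proof}

\begin{prop}\label{prop:simple}
We have $L=\cT(X)$ if and only if $\mu_1\neq0$ or $\lambda_2\neq0$.
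\end{prop}

\begin{proof}
Suppose that $\mu_1\neq0$ or $\lambda_2\neq0$. Since $\chi_2=-\mu_1$ and
$\chi_3=\lambda_2$, there is $b\in\{2,3\}$ with $\chi_b\neq0$. Let
$\omega=\xi_1\cdots\xi_n$, with $n\geq1$ arbitrary. We have $E_{1b}v=0$,
$\omega_1\xi_1=\omega$, and $\omega_i\xi_1=0$ for $i\neq1$. So
\eqref{eq:action} gives
\begin{align}
\xi_1\xi_b\partial_b\cdot(1\otimes v)
 &=\xi_1\otimes E_{bb}v-\xi_b\otimes E_{1b}v=\chi_b\,\xi_1\otimes v,
 \label{eq:first}\\
\omega\partial_1\cdot(\xi_1\otimes v)
 &=\omega\otimes v+\omega\otimes E_{11}v=(\chi_1+1)\,\omega\otimes v.
 \label{eq:second}
\end{align}
As $\chi_1=\lambda_1\geq0$, both scalars are nonzero. Hence
$\omega\otimes v\in L$ for every $n$, and applying the $\partial_i$ yields
$\Lambda\otimes v\subset L$. The subspace
$\{x\in X\mid\Lambda\otimes x\subset L\}$ is a $\g^0$-submodule, because
\[
h\otimes Ex=E\cdot(h\otimes x)-E(h)\otimes x\qquad(E\in\g^0).
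\]
It contains $v$, so it is all of $X$.

In the remaining case $X=S^k(V)$, where $k=\lambda_1\geq0$. By the PBW Theorem,
$L=\bU(\g^>)(1\otimes X)$. So $L\cap(V\otimes X)$ is spanned by the vectors
\[
\xi_a\xi_b\partial_j\cdot(1\otimes x)=\xi_a\otimes E_{bj}x-\xi_b\otimes E_{aj}x.
\]
Since $E_{ij}$ acts on the polynomial ring $S(V)$ as
$\xi_i\,\partial/\partial\xi_j$, the multiplication map
$V\otimes S^k(V)\to S^{k+1}(V)$ kills these vectors. This map is nonzero, so
$L\neq\cT(X)$.
\end{proof}

\begin{rem}\label{rem:finite}
For $W(n)$ with the usual order of the indices, the computation
\eqref{eq:first}--\eqref{eq:second}, with $1$ replaced by any $a<b$, produces
the scalar $(\chi_a+1)\chi_b$. These scalars all vanish exactly when
$\chi=(-1,\dots,-1,c,0,\dots,0)$. Reversing the order and the signs gives the
atypical weights of \cite[Theorem~5.3]{S05}.
\end{rem}

\section{Simple modules in $\bbT_W$}

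We can now prove the theorem of Calixto and Hoyt.

\begin{theo}\label{thm:main}
\leavevmode
\begin{enumerate}[(1)]
\item The categories $\bbT_W$ and $\bbT_W^{\leq}$ have the same simple objects.
These are the modules $L^-_{\lambda,\mu}$, where $\lambda$ and $\mu$ are
arbitrary partitions, and they are pairwise non-isomorphic. In particular, every
simple object is a $\fb^{\min}$-highest weight module.
\item The assignment $M\mapsto M^{\g^{-1}}$ gives a bijection from the
isomorphism classes of these modules to those of simple integrable
$\fgl(\infty)$-modules satisfying the l.a.c. Its inverse sends $X$ to the unique
simple quotient of $K^-(X)$.
\item The module $L^-_{\lambda,\mu}$ is isomorphic to the unique simple
submodule of $\cT(V_{\lambda,\mu})$. This submodule is all of
$\cT(V_{\lambda,\mu})$ if and only if $(\lambda,\mu)$ is not of the form
$((k),\emptyset)$ with $k\geq0$.
\end{enumerate}
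\end{theo}

\begin{proof}
By Proposition~\ref{prop:socle}, $L^-_{\lambda,\mu}$ lies in
$\bbT_W\subset\bbT_W^{\leq}$ and
$(L^-_{\lambda,\mu})^{\g^{-1}}\cong V_{\lambda,\mu}$. Hence different pairs of
partitions give non-isomorphic modules.

Conversely, let $M\in\bbT_W^{\leq}$ be simple. By Lemma~\ref{lem:inv}, after a
change of parity if necessary, the even part of $M^{\g^{-1}}$ is nonzero. By
Proposition~\ref{prop:singular}, it contains a singular vector of some weight
$\chi(\lambda,\mu)$. This is a $\fb^{\min}$-highest weight vector of $M$, so
$M\cong L^-_{\lambda,\mu}$. This proves (1), and (2) follows from the last
assertion of Proposition~\ref{prop:singular}. Part (3) is
Propositions~\ref{prop:socle} and~\ref{prop:simple}.
\end{proof}

\section{Injective modules}\label{sec:inj}

In this section we recover \cite[Propositions~7.1 and~7.6]{CH22}. For a
$\g$-module $N$, let $\Gamma(N)$ be the sum of its submodules that lie in
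$\bbT_W$. By Remark~\ref{rem:grading}, $\Gamma(N)\in\bbT_W$ and
$\Hom_\g(M,\Gamma(N))=\Hom_\g(M,N)$ for all $M\in\bbT_W$.

Let $Y$ be any nonzero $\g^0$-submodule of the dual space $(V_{\lambda,\mu})^*$.
The choice made in \cite{CH22} is the restricted dual $(V_{\lambda,\mu})_*$ of
\cite{PS11}.

\begin{prop}
The category $\bbT_W$ has enough injectives. The module
$J:=\Gamma(\Coind_{\g^0}^{\g}(Y^*))$ is injective in $\bbT_W$ and contains a
copy of $L^-_{\lambda,\mu}$.
\end{prop}

\begin{proof}
If $M\in\bbT_W$ is embedded in an injective $\g$-module $N$, then $\Gamma(N)$
contains $M$ and is injective in $\bbT_W$. This proves the first assertion.

For the second, we use the coinvariants argument of
\cite[Proposition~3.1]{PS11}. For $M\in\bbT_W$, Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
\Hom_\g(M,J)=\Hom_{\g^0}(M_{\bar0},Y^*)
=\Big(\varinjlim_n H_0\big(\fgl(n),M_{\bar0}\otimes Y\big)\Big)^*,
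\end{equation}
where $H_0$ denotes coinvariants. As a $\fgl(n)$-module,
$V^{\otimes|\lambda|}\otimes V_*^{\otimes|\mu|}$ is a direct sum of
finite-dimensional simple modules of finitely many isomorphism types. The same
then holds for $V_{\lambda,\mu}$, for its dual, and for $Y$. Together with
Lemma~\ref{lem:weights}, this shows that $M_{\bar0}\otimes Y$ is a semisimple
$\fgl(n)$-module. Coinvariants are exact on semisimple modules, and direct
limits and duals are exact. So \eqref{eq:frob} is exact in $M$, and $J$ is
injective.

Finally, taking the constant term and then evaluating on $Y$ gives a nonzero
$\g^0$-map
\[
L^-_{\lambda,\mu}\subset\cT(V_{\lambda,\mu})\longrightarrow V_{\lambda,\mu}
\longrightarrow Y^*.
\]
By \eqref{eq:frob} there is a nonzero $\g$-map $L^-_{\lambda,\mu}\to J$. It is
an embedding because $L^-_{\lambda,\mu}$ is simple.
\end{proof}

\begin{thebibliography}{DPS16}

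\bibitem[BL81]{BL81}
J.~Bernstein and D.~Leites, \emph{Invariant differential operators and
irreducible representations of Lie superalgebras of vector fields}, Selecta
Math. Soviet. \textbf{1} (1981), 143--160.

\bibitem[BL83]{BL83}
J.~Bernstein and D.~Leites, \emph{Irreducible representations of
finite-dimensional Lie superalgebras of type $W$}, Selecta Math. Soviet.
\textbf{3} (1983/84), 63--68.

\bibitem[CH22]{CH22}
L.~Calixto and C.~Hoyt, \emph{Representations of the Lie superalgebra of
superderivations of the Grassmann algebra at infinity}, arXiv:2203.03511.

\bibitem[DPS16]{DPS16}
E.~Dan-Cohen, I.~Penkov and V.~Serganova, \emph{A Koszul category of
representations of finitary Lie algebras}, Adv. Math. \textbf{289} (2016),
250--278; arXiv:1105.3407.

\bibitem[Kac77]{Kac77}
V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. \textbf{26} (1977), 8--96.

\bibitem[Kac78]{Kac78}
V.~G.~Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes
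in Math. \textbf{676}, Springer, 1978, 597--626.

\bibitem[LLZ18]{LLZ18}
G.~Liu, R.~Lu and K.~Zhao, \emph{Irreducible Witt modules from Weyl modules and
$\fgl_n$-modules}, J. Algebra \textbf{511} (2018), 164--181; arXiv:1612.00315.

\bibitem[PH22]{PH22}
I.~Penkov and C.~Hoyt, \emph{Classical Lie algebras at infinity}, Springer
Monographs in Mathematics, Springer, 2022.

\bibitem[PS11]{PS11}
I.~Penkov and V.~Serganova, \emph{Categories of integrable $sl(\infty)$-,
$o(\infty)$-, $sp(\infty)$-modules}, Contemp. Math. \textbf{557} (2011),
335--357; arXiv:1006.2749.

\bibitem[PS19]{PS19}
I.~Penkov and V.~Serganova, \emph{Large annihilator category $\mathcal O$ for
$\fsl(\infty)$, $\mathfrak o(\infty)$, $\mathfrak{sp}(\infty)$}, J. Algebra
\textbf{532} (2019), 249--279.

\bibitem[PSt11]{PSt11}
I.~Penkov and K.~Styrkas, \emph{Tensor representations of classical locally
finite Lie algebras}, Progr. Math. \textbf{288}, Birkh\"auser, 2011, 127--150.

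\bibitem[S05]{S05}
V.~Serganova, \emph{On representations of Cartan type Lie superalgebras}, Amer.
Math. Soc. Transl. Ser.~2 \textbf{213} (2005), 223--239.

\end{thebibliography}

\end{document}
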